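\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sech}{\operatorname{sech}}

\numberwithin{equation}{section}

\title{A Short Proof of the Asymptotic Formula\\ for Partition Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the uniform asymptotic formula of Dousse and Mertens
for the number of partitions with a given rank. It uses a bijection of Dyson,
three simple injections, and the first two terms of the Hardy--Ramanujan
expansion of the partition function.
\end{abstract}

\section{Introduction and statement of results}

By a partition of $n$ we mean a way of writing $n$ as a sum of positive
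integers, called parts, listed from largest to smallest. We write $p(n)$ for
the number of these; thus $p(3)=3$, the partitions being $3$, $2+1$ and
$1+1+1$. Ramanujan~\cite{Rama} found that $p(5n+4)$, $p(7n+5)$ and $p(11n+6)$
are always divisible by $5$, $7$ and $11$ respectively.

Looking for a combinatorial reason, Dyson~\cite{Dyson44} assigned to a
partition $\lambda_1+\dots+\lambda_\ell$ the \emph{rank} $\lambda_1-\ell$.
Atkin and Swinnerton-Dyer~\cite{ASD} confirmed that it accounts for the first
two congruences, while the \emph{crank} of Andrews and Garvan~\cite{AG}
accounts for all three. Dyson~\cite{Dyson89} also predicted an asymptotic
formula for the number of partitions with a given crank. Bringmann and
Dousse~\cite{BD} proved it, and Dousse and Mertens~\cite{DM} then obtained the
counterpart for the number $N(m,n)$ of partitions of $n$ with rank $m$.
Throughout, $\beta:=\pi/\sqrt{6n}$.

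\begin{theorem}[Dousse--Mertens]\label{theo:DM}
As $n\to\infty$, uniformly for $|m|\le\frac{\sqrt n\log n}{\pi\sqrt6}$,
\begin{equation}\label{eq:main}
N(m,n)=\frac{\beta}{4}\sech^2\left(\frac{\beta m}{2}\right)p(n)
\left(1+O\left(\beta^{\frac12}(|m|+1)^{\frac13}\right)\right).
\end{equation}
\end{theorem}

The error term is printed in~\cite{DM} with $|m|$ in place of $|m|+1$. This is
equivalent for $m\ne0$. For $m=0$ the change is necessary, because
$\beta p(n)/4$ is not an integer; compare~\cite{Zhou}.

The proof in~\cite{DM} applies a two-variable circle method to a mock modular
generating function. The other known approach starts from the classical
expression \eqref{eq:alt} for $N(m,n)$ as an alternating sum of values of $p$.
It was taken by Parry and Rhoades~\cite{PR}, whose result, in the corrected
form recorded in~\cite{Zhou}, covers $\sqrt n\ll|m|=o(n^{3/4})$, and by
Zhou~\cite{Zhou}, who treated $|m|\ge\sqrt n$. The difficulty lies in small
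$m$, where the sum cancels heavily. Liu and Zhou~\cite{LZ} overcame it by
combining the full asymptotic expansion of $p$ with a uniform expansion of
false theta functions, which they derived from Euler's series transformation.
In recent work on log-concavity, Mao, Shi and Zhu~\cite{MSZ} handle the same
sum by approximating $p$ with an entire function and passing to a contour
integral.

Our observation is that for small $m$ the alternating sum can be avoided
altogether. A counting argument shows that
\begin{equation}\label{eq:sandwich}
p(n-m-3)-p(n-m-5)\;\le\;8N(m,n)\;\le\;p(n+m+7)-p(n+m+5)
\end{equation}
for $0\le m\le n-6$. These inequalities give \eqref{eq:main} for
$m\le\beta^{-3/4}$, and from that point on the alternating sum can be estimated
term by term. In this way we prove Theorem~\ref{theo:DM}, in a larger range.

\begin{theorem}\label{theo:main}
As $n\to\infty$, formula \eqref{eq:main} holds uniformly for $|m|\le n^{3/4}$.
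\end{theorem}

The only result used without proof is the Hardy--Ramanujan estimate
\eqref{eq:HR} for $p(n)$.

\begin{remark}
The contribution here is the proof, and in particular the use of
\eqref{eq:sandwich}. Theorem~\ref{theo:main} itself also follows
from~\cite{LZ}, where the relative error $O(\beta+\beta^3m^2)$ is obtained for
$m=o(n^{3/4})$ and for all of Garvan's $k$-ranks. Propositions~\ref{prop:near}
and~\ref{prop:far} below match that error for bounded $m$ and for
$|m|\gg\sqrt n$, and are weaker in between. Our treatment of large $m$ follows
the approach of~\cite{PR,Zhou,LZ}.
\end{remark}

Section~\ref{sec:prelim} contains Dyson's bijection and an estimate for
differences of $p$. We prove \eqref{eq:sandwich} in Section~\ref{sec:ineq},
estimate $N(m,n)$ for small and for large $m$ in Section~\ref{sec:asympt}, and
put the two ranges together in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

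We set $p(0)=1$ and $p(n)=0$ for $n<0$, and we write
\[
d(n):=p(n)-p(n-1).
\]
A partition is identified with its Ferrers diagram, whose rows are the parts.
Transposing the diagram shows that $N(-m,n)=N(m,n)$. All implied constants are
absolute.

\subsection{Dyson's bijection}

For $m\ge0$ and $n\in\Z$, let $T(m,n)$ count the nonempty partitions of $n$
with rank at least $m$, so that $T(m,n)=0$ for $n\le0$. The next lemma, and the
way it yields the formula \eqref{eq:alt} of~\cite{Dyson44,ASD}, are due to
Dyson~\cite{Dyson69}.

\begin{lemma}\label{lem:dyson}
For $m\ge0$ and $n\in\Z$,
\[
T(m,n)=p(n-m-1)-T(m+3,n-m-1).
\]
\end{lemma}

\begin{proof}
Consider the pairs $(r,\kappa)$ in which $r\ge0$ and $\kappa$ is a possibly
empty partition of $n-m-1-r$ with at most $r$ parts, each at most $r+m+1$.

Giving $\kappa$ a new first row of length $r+m+1$ produces each partition of
$n$ with largest part $r+m+1$ and at most $r+1$ parts exactly once. As $r$
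varies, these are the partitions counted by $T(m,n)$.

Giving $\kappa$ a new first column of height $r$ instead produces each
partition of $n-m-1$ with exactly $r$ parts, all at most $r+m+2$, exactly once.
As $r$ varies, these are the partitions of $n-m-1$ not counted by
$T(m+3,n-m-1)$.
\end{proof}

Iterating the lemma gives $T(m,n)=\sum_{k\ge1}(-1)^{k-1}p(n-w_k)$, where
\[
w_k:=(m+1)+(m+4)+\dots+(m+3k-2)=mk+\frac{k(3k-1)}{2}.
\]
Replacing $m$ by $m+1$ increases $w_k$ by $k$. Since
$N(m,n)=T(m,n)-T(m+1,n)$, we obtain for $m\ge0$ and $n\ge1$
\begin{equation}\label{eq:alt}
N(m,n)=\sum_{k\ge1}(-1)^{k-1}\sum_{w=w_k}^{w_k+k-1}d(n-w).
\end{equation}

\subsection{Differences of the partition function}

Let $c:=\pi\sqrt{2/3}$, so that $\beta=c/(2\sqrt n)$. We use the formula of
Hardy and Ramanujan~\cite{HR} in the weak form
\begin{equation}\label{eq:HR}
p(n)=\frac{e^{c\sqrt n}}{4\sqrt3\,n}
\left(1-\frac{\gamma}{\sqrt n}+O\left(\frac1n\right)\right).
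\end{equation}
Here $\gamma=\frac1c+\frac{c}{48}$, but the value of this constant plays no
role.

\begin{lemma}\label{lem:d}
As $n\to\infty$, uniformly for all integers $w\ge-n/2$,
\[
d(n-w)=\beta p(n)e^{-\beta w}\left(1+O\left(\beta+\beta^3w^2\right)\right).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:HR},
\[
\frac{p(n-1)}{p(n)}=e^{c\sqrt{n-1}-c\sqrt n}\left(1+O(n^{-1})\right)
=1-\beta+O(\beta^2),
\]
and therefore
\begin{equation}\label{eq:d}
d(n)=\beta p(n)\left(1+O(\beta)\right)
=\frac{\pi e^{c\sqrt n}}{12\sqrt2\,n^{3/2}}\left(1+O(n^{-1/2})\right).
\end{equation}
For $w\le n$ we have the identity
\[
c\sqrt{n-w}=c\sqrt n-\beta w-\delta,
\qquad\text{where }\delta:=\beta\left(\sqrt n-\sqrt{n-w}\right)^2,
\]
and $0\le\delta\le\beta w^2/n\ll\beta^3w^2$. Put
$Q:=d(n-w)e^{\beta w}/(\beta p(n))$. If $|w|\le n/2$, then \eqref{eq:d} gives
\[
Q=\left(1-\frac wn\right)^{-3/2}e^{-\delta}\left(1+O(\beta)\right)
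=1+O\left(\beta^2|w|+\beta^3w^2+\beta\right).
\]
This is the claim, because $2\beta^2|w|\le\beta+\beta^3w^2$.

If $w>n/2$, then $\beta^3w^2\gg1$, so it suffices to show that $Q\ll1$. For
$n/2<w\le n$ we have $d(n-w)\ll e^{c\sqrt{n-w}}$ and $\delta\gg\sqrt n$, whence
$Q\ll n^{3/2}e^{-\delta}\ll1$. For $w>n$ we have $Q=0$.
\end{proof}

\section{Rank inequalities}\label{sec:ineq}

We first compare the numbers $N(m,n)$ with one another. Finer monotonicity
properties were studied by Chan and Mao~\cite{CM}, but the following crude one
is all we need.

\begin{lemma}\label{lem:mono}
Let $a,b,\nu,h$ be integers with $\nu\ge1$ and $h\ge|a-b|+2$. Then
\[
N(a,\nu)\le N(b,\nu+h).
\]
\end{lemma}

\begin{proof}
Each of the following operations on nonempty partitions is injective:
\begin{itemize}
\item[(A)] increase the first part by $1$;
\item[(B)] append a part $1$;
\item[(C)] increase the first part by $1$, and then insert a part $2$.
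\end{itemize}
They change the pair (rank, size) by $(1,1)$, $(-1,1)$ and $(0,3)$
respectively. For (C), note that the largest part is already at least $2$ when
the new part is inserted. Also, (A) followed by (B) changes the pair by
$(0,2)$.

Apply (A) or (B) exactly $|a-b|$ times to move the rank from $a$ to $b$. The
size must still grow by $h-|a-b|\ge2$. This number is a sum of twos and threes,
so a fixed sequence of steps $(0,2)$ and $(0,3)$ completes the injection.
\end{proof}

Next, a single case of Dyson's bijection evaluates a sum of eight rank counts.

\begin{lemma}\label{lem:eight}
For $\nu\ge3$,
\begin{equation}\label{eq:eight}
N(0,\nu)+\sum_{j=-3}^{3}N(j,\nu-2)=p(\nu)-p(\nu-2).
\end{equation}
\end{lemma}

\begin{proof}
The symmetry of the rank gives
\[
2T(1,\nu)=p(\nu)-N(0,\nu),\qquad
2T(4,\nu-2)=p(\nu-2)-\sum_{j=-3}^{3}N(j,\nu-2).
\]
By Lemma~\ref{lem:dyson} with $m=1$, the two left-hand sides add up to
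$2p(\nu-2)$.
\end{proof}

\begin{proposition}\label{prop:sandwich}
The inequalities \eqref{eq:sandwich} hold for $0\le m\le n-6$.
\end{proposition}

\begin{proof}
For $|j|\le3$ we have $|m-j|+2\le m+5$. Hence, by Lemma~\ref{lem:mono}, each of
the eight terms on the left of \eqref{eq:eight} is at most $N(m,n)$ when
$\nu=n-m-3$, and at least $N(m,n)$ when $\nu=n+m+7$.
\end{proof}

\section{Asymptotic behavior}\label{sec:asympt}

By symmetry we may take $m\ge0$. We let $n$ be large, so that in particular
$\beta\le1$ and $\beta^{-1}+7\le n/2$. Define the relative error $E(m,n)$ by
\[
N(m,n)=\frac\beta4\sech^2\left(\frac{\beta m}{2}\right)p(n)
\left(1+E(m,n)\right).
\]

\subsection{Bounds near rank zero}

\begin{proposition}\label{prop:near}
If $0\le m\le\beta^{-1}$, then $E(m,n)\ll\beta(m+1)$.
\end{proposition}

\begin{proof}
Each of the two bounds in \eqref{eq:sandwich} is a sum of two values $d(n-w)$
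with $|w|\le m+7$. By Lemma~\ref{lem:d}, every such value equals
$\beta p(n)(1+O(\beta(m+1)))$. Thus
\[
8N(m,n)=2\beta p(n)\left(1+O(\beta(m+1))\right).
\]
It remains to note that $\cosh^2(\beta m/2)=1+O(\beta m)$ in this range.
\end{proof}

\subsection{Estimates far from rank zero}

\begin{proposition}\label{prop:far}
If $m\ge\beta^{-3/4}$, then $E(m,n)\ll\beta^{-2}m^{-3}+\beta^3m^2$.
\end{proposition}

\begin{proof}
Put $y:=\beta m\ge\beta^{1/4}$ and $x:=e^{-y}$. In the $k$th inner sum of
\eqref{eq:alt} we have $w=mk+u$, with $u\ge0$ and $u=\frac32k^2+O(k)$. In
particular $\beta^3w^2\ll\beta y^2k^2+\beta^3k^4$. Since $e^{-\beta u}\le1$ and
$e^{-\beta u}=1-\beta u+O(\beta^2u^2)$ for all $u\ge0$, Lemma~\ref{lem:d} gives
\[
\frac{d(n-w)}{\beta p(n)}
=x^k\left(1-\frac32\beta k^2
+O\left(\beta k+\beta^2k^4+\beta y^2k^2\right)\right),
\]
uniformly for all $k\ge1$. The inner sum has $k$ terms, so
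\begin{equation}\label{eq:sum}
\frac{N(m,n)}{\beta p(n)}
=\sum_{k\ge1}(-1)^{k-1}\left(k-\frac32\beta k^3\right)x^k
+O\left(\sum_{k\ge1}\left(\beta k^2+\beta^2k^5+\beta y^2k^3\right)x^k\right).
\end{equation}
The first series equals
\[
\frac{x}{(1+x)^2}-\frac{3\beta}{2}\cdot\frac{x(1-4x+x^2)}{(1+x)^4}
=\frac{x}{(1+x)^2}+O(\beta x).
\]
For the second we use $(1-x)^{-1}\le1+y^{-1}$, which gives, for
$j\in\{2,3,5\}$,
\[
\sum_{k\ge1}k^jx^k\le\frac{j!\,x}{(1-x)^{j+1}}\ll x\left(1+y^{-j-1}\right).
\]
Hence \eqref{eq:sum} becomes
\[
\frac{N(m,n)}{\beta p(n)}
=\frac{x}{(1+x)^2}
+O\left(\beta x\left(1+y^{-3}+\beta y^{-6}+y^2+y^{-2}\right)\right).
\]
Both $1$ and $y^{-2}$ are at most $y^{-3}+y^2$, and $\beta y^{-6}\le y^{-3}$
because $y^3\ge\beta^{3/4}\ge\beta$. Finally,
\[
\frac{x}{(1+x)^2}=\frac14\sech^2\left(\frac y2\right)\ge\frac x4.
\]
Therefore $E(m,n)\ll\beta(y^{-3}+y^2)=\beta^{-2}m^{-3}+\beta^3m^2$.
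\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

If $0\le m\le\beta^{-3/4}$, then $(m+1)^{2/3}\ll\beta^{-1/2}$, and
Proposition~\ref{prop:near} gives
\[
E(m,n)\ll\beta(m+1)\ll\beta^{\frac12}(m+1)^{\frac13}.
\]
If $\beta^{-3/4}\le m\le n^{3/4}$, then $\beta^{3/4}m\ge1$ and
$\beta^{3/2}m\ll1$, and Proposition~\ref{prop:far} gives
\[
E(m,n)\ll\beta^{\frac12}m^{\frac13}
\left(\bigl(\beta^{\frac34}m\bigr)^{-\frac{10}{3}}
+\bigl(\beta^{\frac32}m\bigr)^{\frac53}\right)
\ll\beta^{\frac12}m^{\frac13}.
\]
This proves Theorem~\ref{theo:main}. Since
$\frac{\sqrt n\log n}{\pi\sqrt6}\le n^{3/4}$, Theorem~\ref{theo:DM}
follows.\qed

\end{document}
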